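# Invisible handles from a complex radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gompf proved that a manifold $V$ obtained from $U$ by attaching a layer of handles of index at least two is the orbit space of a flow on $U\times\mathbb R$. We prove this by writing the quotient map and the vector field directly on $U\times\mathbb R$, with one formula for all indices. The formula replaces the radius in spheroidal coordinates by a complex number. The same proof allows arbitrary cocores. It therefore gives a fixed-point free flow on $\mathbb R^7$ whose orbit space is a manifold with torsion in its homology, answering a question of Gompf.

## 1. Introduction

Manifolds are smooth, metrizable and without boundary. Flows are smooth and complete. We write $D^k$ for the closed unit disk, put $S^{-1}=\emptyset$, and let
$$h\colon\mathbb C^2\to\mathbb C\times\mathbb R,\qquad h(z,w)=(2z\bar w,\ |z|^2-|w|^2)$$
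be the Hopf map.

**Theorem 1.** *Let $U$ be an open subset of a manifold $V$. Suppose that $V-U$ is covered by a possibly infinite family of disjoint open sets $W_\alpha$, called handles, with smooth identifications*
$$W_\alpha=\mathbb R^k\times B,\qquad W_\alpha-U=D^k\times B .$$
*The index $k\ge2$ and the manifold $B$ may depend on $\alpha$. Then there are a flow on $U\times\mathbb R$ and a smooth open surjection $q\colon U\times\mathbb R\to V$ with the following properties.*

1. *The fibers of $q$ are the orbits, and $q$ is a submersion off the fixed set. Thus $V$, with its smooth structure, is the quotient of the flow.*
2. *The fixed set consists of a properly embedded $S^{k-3}\times B$ for each handle. Near it, $q$ is modeled by $h\times\mathrm{id}_{S^{k-3}\times B}$. In particular, there are no fixed points if all indices equal two.*
3. *The map $q$ is homotopic to the projection $U\times\mathbb R\to U\subset V$.*

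### Previous results

Calcut, Gompf and McCarthy [1, Example 2.10] realized $\mathbb{CP}^m$ as an orbit space of $\mathbb R^{2m+1}$ by puncturing the Hopf fibration. Motivated by this example, which he credits to Calcut, Gompf proved Theorem 1 for $B=\mathbb R^{n-k}$, where $n=\dim V$. In that case the hypothesis is exactly his definition of attaching a layer of handles at infinity, and the statement is the main theorem of [2] (Theorem 2.3 for index two, Theorem 3.1 in general).

His proof is the only one I know of. It has three stages.

- A model handle is cut out of an iterated suspension of the Hopf map. Its attaching sphere is identified by comparing two join decompositions of $S^{k+1}$.
- Copies of the model are glued to $U\times\mathbb R$, giving a new manifold $X$ with the desired flow.
- The glued pieces are absorbed by a diffeomorphism $X\cong U\times\mathbb R$.

The construction of this diffeomorphism, and the adaptation of the last two stages to $k>2$, are left to the reader as routine.

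### What is new

The proof below needs no suspension, no auxiliary manifold $X$ and no absorption. It treats all $k\ge2$ at once, and uses only calculus and partitions of unity.

The idea is easiest to see for $k=2$. In polar coordinates on the attaching region, the projection $U\times\mathbb R\to U$ is $(w,r,t)\mapsto rw$, with $w\in S^1$. We stretch $r$ to a coordinate $s$ that passes through $0$, and use instead
$$(w,s,t)\longmapsto\big(s+i\,g(s)\,t\big)\,w ,$$
where $g$ is a cutoff function. This map covers the whole handle, and a suitable $g$ makes its fibers connected. For general $k$ we do the same in the classical spheroidal coordinates. The circle symmetry behind the formula is that of Gompf's model handle.

Section 2 contains the entire proof. Section 3 gives two further consequences, including the answer to [2, Question 4.2].

## 2. Proof of Theorem 1

We replace the factor $\mathbb R$ by the diffeomorphic interval $I=(-1,1)$.

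### Step 1. Spheroidal coordinates

Write points of $\mathbb R^k=\mathbb C\times\mathbb R^{k-2}$ as $(\xi,\eta)$, and points of its unit sphere $S$ as $u=(w,y)$. Let $\Delta=\{0\}\times D^{k-2}$, and define
$$\Phi\colon S\times\mathbb C\to\mathbb R^k,\qquad \Phi(w,y,z)=\big(zw,\ \sqrt{1+|z|^2}\;y\big).$$

**(A)** *$\Phi$ restricts to a diffeomorphism $S\times(0,\infty)\to\mathbb R^k-\Delta$.*

Indeed, solving $\Phi(u,r)=(\xi,\eta)$ amounts to solving
$$\frac{|\xi|^2}{r^2}+\frac{|\eta|^2}{1+r^2}=1$$
for $r>0$. On $\Delta$ there is no solution. Off $\Delta$, the left side has negative $r$-derivative, exceeds $1$ for small $r$, and tends to $0$ as $r\to\infty$. So there is a unique solution, and it depends smoothly on $(\xi,\eta)$.

**(B)** *$\Phi$ is a submersion off $\{z=w=0\}$.*

Where $z\neq0$, this follows from (A) and the identity
$$\Phi(w,y,z)=\Phi\big(zw/|z|,\ y,\ |z|\big).\tag{1}$$
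Where $z=0$ and $w\ne0$, the differential $d\Phi=(w\,dz,\ dy)$ is onto.

**(C)** *Near $\{z=w=0\}=S^{k-3}$, the map $\Phi$ is $h\times\mathrm{id}_{S^{k-3}}$.*

Use the coordinates $(z,\ \bar w,\ y/|y|)$ on $\{y\ne0\}$ and $(2\xi,\ |\xi|^2+|\eta|^2-1,\ \eta/|\eta|)$ on $\{\eta\neq0\}$. The claim is then the identity
$$|zw|^2+(1+|z|^2)(1-|w|^2)-1=|z|^2-|w|^2 .$$

### Step 2. The complex radius

Take a smooth $g\colon\mathbb R\to[0,\infty)$ that is positive exactly on $(-\infty,1)$ and has $g'>0$ on $[0,\frac12]$. Scale it so that $|gg'|<\frac12$ on $[\frac12,1]$. Then the positive function
$$G(s)=s^2+g(s)^2$$
has $G'>0$ on $[0,\infty)$, and hence on $(a,\infty)$ for some $a<0$.

On $S\times(a,\infty)\times I$, with coordinates $(u,s,t)$, define
$$Z=s+i\,g(s)\,t,\qquad Q=\Phi(u,Z),\qquad
v=\frac{-g^2t\,\partial_s+(s+gg't^2)\,\partial_t-g\,\partial_\theta}{\sqrt G}.$$
Here $\partial_\theta$ generates the rotation $(w,y)\mapsto(e^{i\theta}w,y)$ of $S$. Let $F=\{w=0,\ s=t=0\}\cong S^{k-3}$. Note that
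$$Q=\Phi(u,s)\quad\text{and}\quad v=\partial_t\qquad\text{for }s\ge1.\tag{2}$$

**Lemma.**

(a) *$Q$ is a submersion off $F$, and is modeled by $h\times\mathrm{id}_{S^{k-3}}$ near $F$.*

(b) *$Q$ maps onto $\mathbb R^k$ with connected fibers, and each point of $F$ is a whole fiber.*

(c) *$dQ(v)=0$, and $v$ vanishes exactly on $F$.*

*Proof.* (a) The function $Z$ maps $(a,1)\times I$ diffeomorphically onto
$$T=\{z\in\mathbb C:\ a<\operatorname{Re}z<1,\ \ |\operatorname{Im}z|<g(\operatorname{Re}z)\}.$$
So for $s<1$ the map $Q$ is just $\Phi$ restricted to $S\times T$, and (B) and (C) apply. For $s\ge1$, use (2) and (A).

(b) We first show that for each $c>0$ the level set $\{(s,t):|Z|=c\}$ is nonempty and connected. We have $|Z|=s$ for $s\ge1$, and $|Z|^2<G(s)<G(1)=1$ for $s<1$. So for $c\ge1$ the level set is $\{c\}\times I$. For $c<1$, the function $Z$ identifies it with
$$T\cap\{|z|=c\}=\{z:\ |z|=c,\ \ \operatorname{Re}z>a,\ \ G(\operatorname{Re}z)>c^2\}.$$
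Since $G$ is increasing, this is the intersection of a circle with a half-plane, so it is connected. It contains $z=c$.

By (A), each point outside $\Delta$ is $\Phi(w_0,y_0,c)$ for a unique $(w_0,y_0)\in S$ and $c>0$. By (1), its fiber is
$$\{|Z|=c,\ \ w=cw_0/Z,\ \ y=y_0\},$$
which is a copy of the level set. The fiber over $(0,y_0)\in\Delta$ is
$$\{s=t=0,\ \ |w|^2=1-|y_0|^2,\ \ y=y_0\},$$
which is a circle if $|y_0|<1$ and a point of $F$ if $|y_0|=1$.

(c) We compute
$$\sqrt G\;v(Z)=-g^2t\,(1+ig't)+(s+gg't^2)\,ig=igZ,\qquad \sqrt G\;v(w)=-igw .$$
Hence $v$ annihilates $Zw$, $|Z|^2$ and $y$, and therefore $Q$. For $s\geq1$ we have $v=\partial_t\ne0$. For $s<1$ we have $g>0$, so the three terms of $v$ vanish exactly when $t=0$, $s=0$ and $w=0$. ∎

### Step 3. Placing the formula in $U\times I$

In each handle, rescale $\eta$ by $\sqrt2$, so that $D^k$ becomes the solid ellipsoid bounded by $\Phi(S\times\{1\})$. By (A), the points of $U\cap W_\alpha$ are then $(\Phi(u,r),b)$, with coordinates $(u,r,b)\in S\times(1,\infty)\times B$.

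The handles need not be properly embedded, so we confine our changes to a closed set. By normality, the closed set $V-U$ has a closed neighborhood $N$ in $V$ contained in $W=\bigcup W_\alpha$. Compactness of $S$ and a partition of unity give, for each handle, a smooth $\varepsilon\colon B\to(0,\infty)$ such that $\{1<r\le1+\varepsilon(b)\}\subset N$.

Fix a smooth nonincreasing function $\beta$ with $\beta(0)=1$ and $\beta=0$ on $[1,\infty)$, and put
$$s=r-(1-a)\,\beta\!\left(\frac{r-1}{\varepsilon(b)}\right).$$
Then $\partial s/\partial r\ge1$, and $s$ runs from $a$ to $\infty$ as $r$ runs from $1$ to $\infty$. So $(u,s,b)\in S\times(a,\infty)\times B$ are also coordinates on $U\cap W_\alpha$. Outside $N$ we have $s=r>1$.

Define a map $q\colon U\times I\to V$ and a vector field $Y$ on $U\times I$ by
$$
\begin{array}{lll}
q=(Q(u,s,t),\,b)\in W_\alpha, & Y=v & \text{on }(U\cap W_\alpha)\times I,\\[2pt]
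q=\text{projection to }U, & Y=\partial_t & \text{on }(U-N)\times I .
\end{array}
$$
These open sets cover $U\times I$, and by (2) the definitions agree on the overlaps. So $q$ and $Y$ are smooth. Our flow is that of $Y/\sqrt{1+\|Y\|^2}$, where the norm comes from a complete Riemannian metric on $U\times I$. This field is bounded, hence complete, and it has the same orbits as $Y$.

We now read off the conclusions. Over $W_\alpha$ the map $q$ is $Q\times\mathrm{id}_B$, and over $V-W$ it is the projection. By the Lemma, the fixed set consists of one $F\times B$ for each handle, and $q$ has the required model near it. The fixed set is closed, being the zero set of $Y$, and its pieces lie in disjoint open sets. So they are properly embedded. This proves conclusion 2.

Again by the Lemma, $q$ is onto and is a submersion off the fixed set. It is also open at the fixed points, because $h$ maps the ball of radius $\rho$ about $0$ onto the ball of radius $\rho^2$. Each fixed point is a fiber. Every other fiber is a connected 1-manifold to which $Y$ is tangent and on which $Y$ has no zero, so it is a single orbit. This proves conclusion 1.

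Finally, join $q$ to the projection by the straight-line homotopy in the $\mathbb R^k$ factor of each handle. This homotopy is stationary outside $N\times I$, so it extends over all of $U\times I$. This proves conclusion 3. ∎

**Remark.** The flows of [2] have two further local features, and ours share them. First, every circular orbit has trivial Poincaré map, since $q$ is constant on orbits and injective on a small transversal.

Second, the flow can be taken to be the Hopf circle action near the fixed set. Choose $c>0$ with $\{|z|\le c\}\subset T$. The closed set $\{|Z|\le c\}\subset U\times I$ consists of compact orbits, so changing the speed there preserves completeness. On this set, $Y$ is a positive multiple of the generator of $(Z,\bar w)\mapsto e^{i\tau}(Z,\bar w)$. We may therefore rescale it to equal that generator on $\{|Z|\le c/2\}$.

## 3. Two consequences

Gompf asked whether the quotient of a flow on Euclidean space can have torsion in its homology [2, Question 4.2]. With ordinary handles this requires two layers, which his theorem does not allow. With a general cocore $B$, a single handle suffices.

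**Corollary 2.** *For every nonempty open set $B\subset\mathbb R^m$ there is a fixed-point free flow on $\mathbb R^{m+3}$ whose quotient is a manifold $V$ with $\widetilde H_j(V)\cong H_{j-2}(B)$ for all $j$. In particular, some fixed-point free flow on $\mathbb R^7$ has as its quotient a 6-manifold with $H_3\cong\mathbb Z/2$.*

*Proof.* Write $S^2=\mathbb R^2\cup\{\infty\}$, and consider the following open subsets of $S^2\times\mathbb R^m$:
$$U=(S^2-D^2)\times\mathbb R^m\cong\mathbb R^{m+2},\qquad W=\mathbb R^2\times B,\qquad V=U\cup W .$$
Then $W-U=D^2\times B$, so Theorem 1 gives the flow. Contractibility of $U$, excision and the Künneth formula give
$$\widetilde H_j(V)\cong H_j(V,U)\cong H_j\big((\mathbb R^2,\mathbb R^2-D^2)\times B\big)\cong H_{j-2}(B).$$
For the last assertion, let $B$ be an open tubular neighborhood of $\mathbb{RP}^2$ in $\mathbb R^4$. ∎

The symmetry of the formulas also allows twisted handles.

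**Corollary 3.** *Let $C\subset V$ be a properly embedded submanifold whose normal bundle splits as $L\oplus E$, with $L$ an oriented 2-plane bundle. Then $V$ is the quotient of a flow on $(V-C)\times\mathbb R$ whose fixed set is diffeomorphic to the unit sphere bundle of $E$.*

*Proof.* Let $k$ be the codimension of $C$. Give $L$ and $E$ Euclidean metrics. Identify $L\oplus E$ with a tubular neighborhood of $C$, chosen so that the disk bundle of radius two is closed in $V$. Let $U$ be the complement in $V$ of the unit disk bundle. A radial stretch inside the disk bundle of radius two gives $U\cong V-C$.

The structure group $\mathrm{SO}(2)\times\mathrm O(k-2)$ acts linearly on $\mathbb R^k=\mathbb C\times\mathbb R^{k-2}$ and on $S$. Let it act trivially on $z$, $s$ and $t$. Then $\Phi$, $Q$ and the rescaling of $\eta$ are equivariant, and $v$ is invariant. Hence Step 3 applies fiber by fiber, with $\varepsilon$ a function on $C$. The fixed spheres $F$ fit together into the unit sphere bundle of $E$. ∎

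Taking $C=\mathbb{CP}^{m-1}\subset\mathbb{CP}^m$ and $E=0$ gives a fixed-point free flow on $\mathbb R^{2m+1}$ with quotient $\mathbb{CP}^m$. So the quotients in Calcut's example and in Gompf's theorem come from the same formula.
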